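\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cC}{{\mathcal C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title{The Finite-Risk Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
One item is chosen online from a long random sequence, and a loss $q(k)$ is paid if its overall rank is $k$.
Gianini and Samuels showed in 1976 that for an observer of relative ranks the limit risk is infinite when $\sum k^{-2}\log q(k)$ diverges.
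The converse has been undecided even for $q(k)=\exp(k^\beta)$.
We prove that convergence of the series is necessary and sufficient for finite risk, and that the same criterion governs memoryless rules and rules with full information.
Deleting the subgraph of a threshold curve from a planar Poisson process (PPP) gives a Kraft-type inequality for the quantiles of the chosen rank, with an asymptotically sharp constant.
It follows that full information improves the rank, in the stochastic order, by at most an absolute factor.
We also find losses for which relative ranks beat every memoryless rule, and a different criterion for the cyclic unit-memory rules of Rubin and Samuels.
\end{abstract}

\section{Introduction}

In a secretary problem the items are inspected one at a time, a single item is accepted without recall, and the loss is a nondecreasing function $q$ of its final rank.
The observer may see only relative ranks, may see the scores and know their distribution, or may see the scores but forget each rejected one.
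In every model the first question about a long sequence is whether the minimal risk stays bounded.

For relative ranks and the linear loss the limit is $3.8695\ldots$ \cite{CMRS}, and it is finite for all losses of polynomial growth \cite{Mucci, GS}.
Gianini and Samuels \cite{GS} introduced a model with infinitely many items, whose value is the limit of the finite-sample values \cite{Gianini}. They proved that the risk is infinite unless
\begin{equation}\label{GS}
\sum_{k=1}^\infty \frac{\log_+ q(k)}{k^2}<\infty .
\end{equation}
This left open the range between polynomial and nearly exponential losses.

Gnedin \cite[Section 3]{G07} took up the question for observable scores.
He showed that a memoryless rule has finite risk for $q(k)=\exp(k^\beta)$, $0<\beta<1$, and that no rule has finite risk if $q$ fails to be integrable under some Poisson law, which requires superexponential growth.
He recorded that the case $\exp(k^\beta)$ is unknown for rank rules. He also asked whether the memoryless risk can be finite while the risk of rank rules is infinite, and for which losses the memoryless rules are better.
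The recent papers \cite{GMal, GCLow} study optimal full-information rules for linear and truncated losses, where finiteness is not in doubt.

We settle the finiteness problem. For an arbitrary nondecreasing loss, condition (\ref{GS}) is necessary and sufficient in all three models (Theorem \ref{main}).
So rank rules do cope with $\exp(k^\beta)$, full information does not cope with $\exp(k/\log k)$, and the separation that Gnedin asked about cannot occur.
The reason is a description of the possible tails of the chosen rank $R$. The requirements $\prob[R>r_j]\le e^{-j}$, $j=1,2,\ldots$, can be met when $\sum 1/r_j$ is small, and cannot be met when it is large.
For sparse sequences the critical value of the sum is $1$.

The method has a parallel in the work of Gnedin and Carreira \cite{GC} on the memoryless best-choice problem.
They insert or eliminate a thin box in the PPP, follow the effect on a stopping rule pathwise, and obtain exact identities for the optimal threshold curve.
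We eliminate the whole subgraph of a curve and consider an arbitrary history-dependent rule.
The curve, which in \cite{GC} describes a strategy, now serves as an obstruction to all strategies.
A precursor of this step is the proof of infinite risk in \cite{G07}, which conditions on an empty region under a hyperbola.
In the opposite direction, a curve of the same kind directs both a memoryless rule and a rank rule.

Section 2 states the discrete-time problem and translates losses into tail bounds.
Section 3 sets up the PPP.
Section 4 contains the deletion argument, the matching construction and the resulting inequality.
In Section 5 we derive the criterion, a universal bound on the value of information, and asymptotics near the critical growth.
Section 6 shows that memoryless rules are not always better than rank rules, and treats unit memory.

\section{Rank-dependent loss in discrete time}

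The observer meets i.i.d.\ scores $X_1,\ldots,X_n$ with a known continuous distribution, and prefers small values.
The {\it initial rank} of $X_k$ is its rank among the first $k$ scores, and the {\it final rank} is its rank among all $n$.
A stopping rule accepts exactly one score, whose final rank we call $R$.
We consider three classes:
\begin{itemize}
\item $\cF_n$, the {\it full-information} rules, adapted to the scores;
\item $\cR_n$, the {\it rank rules}, adapted to the initial ranks;
\item $\cM_n$, the {\it memoryless} rules, which accept the first $X_k$ falling in a set prescribed for stage $k$.
\end{itemize}
The loss $q:\Nat\to[0,\infty)$ is nondecreasing, and $q(\infty):=\sup q$.
The risk $V_n(\cC)$ is the infimum of $\me\, q(R)$ over $\cC_n$. Clearly $V_n(\cF)$ is the smallest of the three risks.

A {\it schedule} is a nondecreasing sequence $r=(r_1,r_2,\ldots)$ in $\Nat\cup\{\infty\}$.
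A random variable $R$ with values in $\Nat\cup\{\infty\}$ {\it meets} the schedule if
$$
\prob[R>r_j]\le e^{-j}\qquad\text{for all } j\ge1 .
$$
With a schedule and with the loss we associate the sums
$$
K(r):=\sum_{j=1}^\infty\frac1{r_j},\qquad
\Lambda(v):=\sum_{k=1}^\infty\frac{\log_+(q(k)/v)}{k(k+1)},\quad v>0 .
$$
If (\ref{GS}) holds, then $\Lambda(v)\to0$ as $v\to\infty$ by dominated convergence. Otherwise $\Lambda\equiv\infty$.
The two sums are related in the way familiar from the Denjoy--Carleman theorem on quasi-analytic classes.

\begin{lemma}\label{convert}
For $v>0$ and $0<h\le1$ let $s_j:=\min\{k\in\Nat: q(k)>ve^{hj}\}$, where $\min\varnothing=\infty$.
\begin{itemize}
\item[\rm(i)] $\Lambda(e^hv)\le hK(s)\le\Lambda(v)$.
\item[\rm(ii)] If $h=1$ and $\me\,q(R)\le v$, then $R$ meets $s$.
\item[\rm(iii)] If $h<1$, $s_1\ge2$ and $R$ meets $s-1:=(s_j-1)$, then
$\me\,q(R)\le ve^h/(1-e^{h-1})$.
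\end{itemize}
\end{lemma}
\begin{proof}
We have
$$
\frac1{s_j}=\sum_{k=1}^\infty \frac{{\bf 1}(q(k)>ve^{hj})}{k(k+1)},
$$
and the number of $j\ge1$ with $hj<y$ lies between $(y-h)_+/h$ and $y_+/h$. Summation over $j$ gives (i).
Part (ii) is Markov's inequality.
For (iii), the event $q(R)>ve^{hj}$ implies $s_j<\infty$ and $R\ge s_j$, so its probability is at most $e^{-j}$. Hence $\me\,q(R)\le\sum_{j\ge0}ve^{h(j+1)}e^{-j}$.
\end{proof}

\section{The PPP framework}

We use the model of \cite{G07, GC}. The atoms $(t,x)$ of a unit-rate Poisson process $\Pi$ in $[0,1]\times[0,\infty)$ are items with arrival time $t$ and score $x$.
The arrival times $T_1,T_2,\ldots$ of the best, second best, \ldots\ atoms are i.i.d.\ uniform and independent of the scores.
Put
$$
\nu(x):=\#\{\text{atoms with score}\le x\},\qquad B_k(t):=\#\{i\le k: T_i\le t\}.
$$

A rule in $\cF$ is a time $\tau\in\{T_1,T_2,\ldots\}\cup\{1\}$ such that $\{\tau\le t\}$ is determined by the atoms arrived by time $t$ and an independent randomiser.
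We set $R=k$ if $\tau=T_k$, and $R=\infty$ if $\tau=1$, which means that no choice is made.
The rules in $\cR$ use only the arrival times and the relative order of these atoms; this is the infinite secretary problem of \cite{GS}.
A rule in $\cM$ accepts the first atom in the subgraph of a nondecreasing curve $f:[0,1)\to[0,\infty)$. Other Borel acceptance sets do not lower the risk \cite[Lemma 1]{G07}.
The three risks are denoted $V(\cF)$, $V(\cR)$ and $V(\cM)$.

Let $F(t):=\int_0^tf(s)\,\dd s$. The memoryless rule makes no choice by time $t$ with probability $e^{-F(t)}$.
If $f$ vanishes on $[0,t_0]$ for some $t_0>0$, we also define the {\it rank rule directed by $f$}: it accepts the first atom $(t,x)$ whose initial rank is at most $tf(t)$.
The arrivals with initial ranks $1,2,\ldots$ form independent Poisson processes of intensity $\dd t/t$ (see \cite[Section 2]{G07}). So this rule makes no choice by time $t>t_0$ with probability
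\begin{equation}\label{survive}
\exp\left(-\int_{t_0}^t\frac{\lfloor sf(s)\rfloor}{s}\,\dd s\right)\le \frac{e^{-F(t)}}{t_0}.
\end{equation}
If it accepts an atom with final rank above $k$, then each of the $k$ best atoms that has already arrived contributes to the initial rank. Thus
\begin{equation}\label{few}
\tau<1,\ R>k\quad\Longrightarrow\quad B_k(\tau)<\tau f(\tau).
\end{equation}

\subsection{Coupling with discrete time}

The following comparison is known, see \cite{Gianini, G07, GC}. We include the couplings for completeness.

\begin{prop}\label{couple}
For all $n$, $V_n(\cM)\le V(\cM)$ and $V_n(\cR)\le V(\cR)$.
\end{prop}
\begin{proof}
Cut $[0,1]$ into $n$ equal intervals, and let $X_k$ be the lowest score in the $k$th. These scores are i.i.d., and the atoms of the $k$th interval can be generated from $X_k$ and an independent seed.
Given a curve, accept $X_k$ when that interval has an atom in the subgraph, and accept $X_n$ if the last stage is reached.
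The rank obtained among $X_1,\ldots,X_n$ is at most the rank obtained by the PPP rule. Fixing suitable values of the seeds gives a rule in $\cM_n$ with no larger risk.

For rank rules, identify the $n$ items with the $n$ best atoms. The observer generates the increasingly ordered list of their arrival times, together with $T_{n+1},T_{n+2},\ldots$.
He can then compute all initial ranks online and run a given rule from $\cR$.
He accepts its choice if this is one of his $n$ items, and accepts the last item otherwise. Again the rank does not increase, and the generated times can be fixed.
\end{proof}

To cover both settings in the lower bounds, call $R$ {\it attainable} if its law on the compact space $\Nat\cup\{\infty\}$ is either that of the rank chosen by a rule in $\cF$, or a weak limit of such laws for rules in $\cF_n$ along some sequence $n\to\infty$.
By compactness and Fatou's lemma,
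\begin{equation}\label{fatou}
V(\cF)<v\ \text{ or }\ \liminf_{n\to\infty} V_n(\cF)<v\quad\Longrightarrow\quad \me\,q(R)<v\ \text{ for some attainable } R.
\end{equation}

\subsection{Two tail estimates}

Write $Z(\mu)$ for a Poisson variable with mean $\mu$. Markov's inequality for $z^{Z(\mu)}$ with $z=\sqrt{k/\mu}$, combined with $-\log z\le 1/z-1$, gives
\begin{equation}\label{poi}
\exp\bigl(-(\sqrt k-\sqrt\mu)^2\bigr)\ \ge\
\begin{cases}\prob[Z(\mu)\ge k],& k\ge\mu,\\ \prob[Z(\mu)\le k],& k\le\mu.\end{cases}
\end{equation}

\begin{lemma}\label{doob}
For $0<s,\gamma<1$ and $\sigma:=\min(s,1-s+\gamma)$,
$$
\prob\bigl[B_k(t)<(1-\gamma)tk\ \text{ for some } t\in[s,1]\bigr]\le
\exp\left(-\frac{k\gamma^2s^2}{2\sigma}\right)\le e^{-k\gamma^2s/2}.
$$
\end{lemma}
\begin{proof}
As $t$ decreases from $1$ to $s$, the ratio $B_k(t)/t$ is a martingale.
Doob's inequality for its exponentials bounds the probability by the Chernoff bound for the binomial variable $B_k(s)$. This bound is $e^{-kD(p,s)}$, where $p=(1-\gamma)s$ and
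$$
D(p,s):=p\log\frac ps+(1-p)\log\frac{1-p}{1-s}=\int_p^s\frac{z-p}{z(1-z)}\,\dd z .
$$
It remains to note that $z(1-z)\le\sigma$ on $[p,s]$.
\end{proof}

\section{Attainable tails}

\subsection{Deleting a subgraph}

If the region under a curve is empty, any rule must stop above the curve. The cost of emptying the region is paid only up to the time of stopping.

\begin{lemma}\label{delete}
Let $0=t_0<\cdots<t_J=1$ and $0<x_1\le\cdots\le x_J<\infty$, and put $F_j:=\sum_{i\le j}x_i(t_i-t_{i-1})$.
For every attainable $R$ and all $k_1,\ldots,k_J\in\Nat$,
\begin{equation}\label{del}
\sum_{j=1}^J\Bigl(e^{F_j}\,\prob[R>k_j]+\prob[Z(x_j-F_j)<k_j]\Bigr)\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Consider first a rule $\tau\in\cF$. Define the events
$$
E_j:=\Bigl\{\Pi\cap\bigcup_{i\le j}\bigl((t_{i-1},t_i]\times[0,x_i]\bigr)=\varnothing\Bigr\},\qquad
A_j:=\{t_{j-1}<\tau\le t_j\}.
$$
Then $\prob[E_j]=e^{-F_j}$. The deleted region lies below the level $x_j$, so given $E_j$ the count $\nu(x_j)$ is Poisson with mean $x_j-F_j$.

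On $E_j\cap A_j$ the rule either makes no choice or accepts a score above $x_j$. In both cases $R>\nu(x_j)$. Therefore
\begin{align*}
e^{F_j}\,\prob[R>k_j]&\ge\prob[A_j,\ \nu(x_j)\ge k_j\mid E_j]\\
&\ge\prob[A_j\mid E_j]-\prob[Z(x_j-F_j)<k_j].
\end{align*}
The event $A_j$ does not depend on the atoms after $t_j$, whence $\prob[A_j\mid E_j]=\prob[A_j\mid E_J]$.
These probabilities add up to $1$, which proves (\ref{del}).

For a rule in $\cF_n$, take the scores uniform on $[0,n]$ and let the $k$th arrive at time $k/n$.
The same argument gives (\ref{del}) with $1/\prob[E_j]$ in place of $e^{F_j}$, and with the conditional law of $\nu(x_j)$ given $E_j$ in place of the Poisson law.
As $n\to\infty$ we have $\prob[E_j]\to e^{-F_j}$.
Given $E_j$, the count is a sum of independent indicators with probabilities $O(1/n)$ and total mean tending to $x_j-F_j$, so it converges in law to $Z(x_j-F_j)$.
Thus (\ref{del}) holds for the weak limits too.
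\end{proof}

Two time slots already exclude a tail lighter than exponential.

\begin{lemma}\label{expo}
Every attainable $R$ satisfies $\prob[R>k]>e^{-6k-2}$ for $k\in\Nat$.
\end{lemma}
\begin{proof}
Take $J=2$, $t_1=1/2$, $x_1=4k$, $x_2=8k$ and $k_1=k_2=k$. Then $F_1=2k$, $F_2=6k$, and both Poisson means equal $2k$.
By Cantelli's inequality,
$$
\prob[Z(2k)<k]\le\frac{2k}{2k+(k+1)^2}\le\frac13 .
$$
So $(e^{2k}+e^{6k})\,\prob[R>k]\ge1/3$, and the claim follows from $3(1+e^{-4})<e^2$.
\end{proof}

For a whole schedule we give each $j$ its own slot, with area slightly less than one.

\begin{prop}\label{nec}
Let $0<\theta<1$ and $m\in\Nat$ satisfy $\sum_{j\ge m}(e^{-(1-\theta)j}+e^{-j})<1$. If an attainable $R$ meets the schedule $r$, then
\begin{equation}\label{necsum}
\sum_{j\ge m}\frac{1}{(\sqrt{r_j}+\sqrt j)^2+j}\le\frac1\theta .
\end{equation}
\end{prop}
\begin{proof}
Put $x_j:=(\sqrt{r_j}+\sqrt j)^2+j$. If (\ref{necsum}) fails, there is a least $J$ with $\sum_{j=m}^J\theta/x_j\ge1$, and then $x_J<\infty$.
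Divide $[0,1]$ into consecutive slots of lengths $\theta/x_j$, $j=m,\ldots,J$, shortening the last one if necessary.
Apply Lemma \ref{delete} with the levels $x_j$ and with $k_j=r_j$.

The cumulative areas satisfy $F_j\le\theta j$. Hence $e^{F_j}\prob[R>r_j]\le e^{-(1-\theta)j}$.
Also $x_j-F_j\ge(\sqrt{r_j}+\sqrt j)^2$, so the Poisson term is at most $e^{-j}$ by (\ref{poi}).
The left side of (\ref{del}) is then less than $1$, a contradiction.
\end{proof}

\subsection{One curve for two rules}

Nearly the same staircase, now used as a strategy, meets the schedule.

\begin{prop}\label{suff}
Let $0<\eta<1/2$. Suppose that $r_j\ge4\eta^{-3}j$ for all $j$, and that $K(r)\le1-2\eta$. Then there is a curve $f$ such that both the memoryless rule and the rank rule directed by $f$ meet $r$.
\end{prop}
\begin{proof}
Only the indices with $r_j<\infty$ impose a condition, and we ignore the others. Put $a:=\log(2/\eta)$ and
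$$
x_j:=(1-\eta)r_j,\qquad \ell_1:=\frac{1+a}{x_1},\qquad \ell_j:=\frac1{x_j}\quad(j\ge2).
$$
Since $a/r_1\le\eta^2$,
$$
\sum_j\ell_j=\frac{K(r)+a/r_1}{1-\eta}\le1-\eta .
$$
Set $t_0:=1-\sum_j\ell_j\ge\eta$ and $t_j:=t_{j-1}+\ell_j$. Let $f=0$ on $[0,t_0]$ and $f=x_j$ on $(t_{j-1},t_j]$.
Then $F(t_j)=j+a$. By (\ref{survive}), for either rule the probability of no choice by time $t_j$ is at most $e^{-j-a}/\eta=e^{-j}/2$.

Suppose a choice is made by time $t_j$ and $R>r_j$.
For the memoryless rule this implies $\nu(x_j)>r_j$, which by (\ref{poi}) has probability at most
$$
\exp\bigl(-r_j(1-\sqrt{1-\eta})^2\bigr)\le e^{-\eta^2r_j/4}\le e^{-2j}.
$$
For the rank rule, (\ref{few}) gives $B_{r_j}(\tau)<(1-\eta)\tau r_j$ with $\tau\ge\eta$. By Lemma \ref{doob} this has probability at most $e^{-\eta^3r_j/2}\le e^{-2j}$.
In both cases $\prob[R>r_j]\le e^{-j}/2+e^{-2j}\le e^{-j}$.
\end{proof}

\subsection{A Kraft inequality}

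Reducing the survival probability by a factor $e$, while accepting only ranks up to $r_j$, takes time about $1/r_j$, and one unit of time is available.
The resulting condition resembles Kraft's inequality for the word lengths of a prefix code.

\begin{theorem}\label{kraft}
Let $r$ be a schedule.
\begin{itemize}
\item[\rm(i)] If some attainable $R$ meets $r$, then $K(r)\le48$.
\item[\rm(ii)] If $K(r)\le1/50$, then a memoryless rule and a rank rule meet $r$.
\item[\rm(iii)] For every $\varepsilon\in(0,1)$ there is $L=L(\varepsilon)$ such that, for schedules with $r_j\ge Lj$ for all $j$, the constants in {\rm(i)} and {\rm(ii)} can be replaced by $1+\varepsilon$ and $1-\varepsilon$, respectively.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Lemma \ref{expo} we have $j<6r_j+2$, hence $j\le7r_j$. So the denominator in (\ref{necsum}) is at most $2r_j+3j\le23r_j$.
Proposition \ref{nec} applies with $\theta=1/2$ and $m=3$, because
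$$
\frac{e^{-3/2}}{1-e^{-1/2}}+\frac{e^{-3}}{1-e^{-1}}<0.57+0.08 .
$$
Thus $\sum_{j\ge3}1/r_j\le46$, and the first two terms add at most $2$.

(ii) Monotonicity gives $j/r_j\le K(r)$, so $r_j\ge50j$. Use Proposition \ref{suff} with $\eta=0.49$, for which $4\eta^{-3}<35$.

(iii) If $r_j\ge Lj$, then (\ref{necsum}) yields
$$
K(r)\le\frac{1+2L^{-1/2}+2L^{-1}}{\theta}+\frac mL .
$$
Choose $\theta$ with $1/\theta<1+\varepsilon$, then $m$, and then $L\ge32\varepsilon^{-3}$ so large that the right side is at most $1+\varepsilon$.
The converse part is Proposition \ref{suff} with $\eta=\varepsilon/2$.
\end{proof}

\section{The risk}

\subsection{The criterion}

We first turn Theorem \ref{kraft} into two-sided bounds which hold uniformly in the loss.

\begin{prop}\label{bounds}
Let $v>0$.
\begin{itemize}
\item[\rm(i)] If $\Lambda(ev)>48$, then $V(\cF)\ge v$ and $\liminf_n V_n(\cF)\ge v$.
\item[\rm(ii)] If $\Lambda(v)\le1/200$, then $V(\cM)\le5v$ and $V(\cR)\le5v$.
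\item[\rm(iii)] For every $\varepsilon\in(0,1)$ there is $\delta>0$, depending only on $\varepsilon$, with the following property. If $q(k)\le ve^{\delta k}$ for all $k$, then the conclusion of {\rm(i)} follows from $\Lambda(ev)>1+\varepsilon$, while $\Lambda(v)\le1-\varepsilon$ implies $V(\cM),V(\cR)\le14v/\varepsilon$.
\end{itemize}
\end{prop}
\begin{proof}
Let $s$ be the schedule of Lemma \ref{convert}.

(i) If the conclusion fails, (\ref{fatou}) provides an attainable $R$ with $\me\,q(R)<v$. It meets $s$ for $h=1$. Hence $\Lambda(ev)\le K(s)\le48$.

(ii) Take $h=1/2$. Then $K(s)\le1/100$, so $s_1\ge2$ and $K(s-1)\le2K(s)\le1/50$.
A memoryless rule and a rank rule meet $s-1$. Their risks are at most $ve^{1/2}/(1-e^{-1/2})<5v$.

(iii) The growth condition gives $s_j>hj/\delta$.
For $h=1$ and $\delta\le1/L(\varepsilon)$, repeat the proof of (i) using Theorem \ref{kraft}(iii).
For the upper bound take $h=1-\varepsilon/4$ and $\delta\le\varepsilon/4$. Then $s_j-1\ge(h/\delta-1)j$, and
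$$
K(s-1)\le\frac{K(s)}{1-\delta/h}\le\frac{\Lambda(v)}{h-\delta}\le\frac{1-\varepsilon}{1-\varepsilon/2}\le1-\frac\varepsilon2 .
$$
If $h/\delta-1\ge L(\varepsilon/2)$, a memoryless rule and a rank rule meet $s-1$. Their risks are at most $ev/(1-e^{-\varepsilon/4})\le14v/\varepsilon$.
\end{proof}

\begin{theorem}[Finiteness criterion]\label{main}
Let $q$ be any nonnegative nondecreasing loss, and let $\cC$ be any of the classes $\cF,\cR,\cM$. If
$$
\sum_{k=1}^\infty\frac{\log_+q(k)}{k^2}<\infty,
$$
then $V(\cC)<\infty$ and $\sup_nV_n(\cC)<\infty$. If the series diverges, then $V(\cC)=\infty$ and $V_n(\cC)\to\infty$.
\end{theorem}
\begin{proof}
If the series converges, then $\Lambda(v)\le1/200$ for large $v$. By Propositions \ref{bounds}(ii) and \ref{couple}, all the risks are at most $5v$.
If it diverges, then $\Lambda\equiv\infty$, and Proposition \ref{bounds}(i) applies with every $v$.
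\end{proof}

\begin{ex}
For $q(k)=\exp(k^\beta)$ with $0<\beta<1$ the risk of rank rules is finite.
If $q(k)=\exp(k/(\log k)^p)$ for large $k$, the risk in each class is finite exactly when $p>1$.
In particular, no full-information rule gives the chosen rank a finite exponential moment.
\end{ex}

\begin{rem}
Informally, the curve in Proposition \ref{suff} solves $e^{-F(t)}q(f(t))\approx v$, a coarse form of the balance at the boundary in \cite{GC}.
Then $\dd t=\dd F/f\approx x^{-1}\,\dd\log q(x)$ at $x=f(t)$. Integration by parts identifies $\Lambda(v)$ with the time needed to traverse the curve.
\end{rem}

\subsection{The value of information}

The three criteria coincide because every rule can be imitated, up to a fixed factor in the rank, under either constraint.

\begin{theorem}\label{imitate}
Let $C=2450$. For every attainable $R$ there are a memoryless rule and a rank rule, each with chosen rank $R'$ satisfying
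$$
\prob[R'>Cy]\le\prob[R>y]\qquad\text{for all } y>0 .
$$
Consequently, $V(\cM)$ and $V(\cR)$ for the loss $q(k)$ do not exceed $V(\cF)$ for the loss $q(Ck)$.
\end{theorem}
\begin{proof}
Let $r_j$ be the least $k\in\Nat$ with $\prob[R>k]\le e^{-j}$, or $\infty$ if there is none, and put $r_0:=1$.
Then $R$ meets $r$, so $K(r)\le48$. The schedule $r_j':=Cr_{j-1}$ has $K(r')\le49/C=1/50$, and is therefore met by rules of both kinds.

For $y<1$ there is nothing to prove. For $y\ge1$, by Lemma \ref{expo} there is $j\ge1$ with $e^{-j}<\prob[R>y]\le e^{-(j-1)}$.
Then $r_{j-1}\le y$, and $\prob[R'>Cy]\le\prob[R'>r_j']\le e^{-j}$.
\end{proof}

We have not tried to optimise $C$.

\subsection{Near the critical growth}

Part (iii) of Proposition \ref{bounds} determines how the risk blows up.

\begin{prop}
For $q(k)=\exp(k^\beta)$ and each $\cC\in\{\cF,\cR,\cM\}$,
$$
\log V(\cC)=\left(\frac{1+o(1)}{1-\beta}\right)^{1/(1-\beta)},\qquad\beta\uparrow1 .
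$$
\end{prop}
\begin{proof}
Fix $\lambda>0$ and put $\gamma:=1-\beta$, $y:=(\lambda/\gamma)^{1/\gamma}$, $v:=\exp(y^\beta)$.
Then $\log_+(q(k)/v)\le y^{-\gamma}k=\gamma k/\lambda$, so the growth condition holds for $\beta$ close to $1$.
The function $(x^\beta-y^\beta)_+$ is $1$-Lipschitz and vanishes below $y$. Hence both $\Lambda(v)$ and $\Lambda(ev)$ are within $2/y$ of
$$
\int_y^\infty\frac{x^\beta-y^\beta}{x^2}\,\dd x=\frac\beta\lambda .
$$
As $\beta\uparrow1$, all three risks are therefore eventually at least $v$ if $\lambda<1$, and they are $O(v)$ if $\lambda>1$.
Finally, $(\log v)^\gamma=(\lambda/\gamma)^\beta\sim\lambda/\gamma$.
\end{proof}

\section{Comparison of memory constraints}

\subsection{Rank rules can beat all memoryless rules}

Memoryless rules are better than rank rules for the best-choice loss and for the linear loss \cite{G07}.
We do not classify the losses with this property, but we show that it can fail by an arbitrary factor.
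The mechanism is that near the horizon the initial rank predicts the final rank more accurately than the score does.

\begin{lemma}\label{mlow}
For a memoryless rule, if $f(t)\ge x\ge F(t)+2$, then
$$
\prob[R>k]\ge\frac{e^{-F(t)}}{2ex}\,\prob[Z(x-F(t)-2)\ge k].
$$
\end{lemma}
\begin{proof}
Define $u$ by $F(u)=F(t)+1$, and put $u=1$ if there is no solution in $(t,1)$.
The part of the subgraph over $[0,u]$ below the level $x-1$ has area at most $F(t)+1$. Condition on this part being empty.
Then $\nu(x-1)$ is Poisson with mean at least $x-F(t)-2$.

If $u=1$, no score below $x-1$ can be chosen.
If $u<1$, the part of the subgraph over $(t,u]$ above $x-1$ has area at least $1/x$. It contains an atom with probability at least $1/(2x)$, independently of the atoms below $x-1$, and then the chosen score exceeds $x-1$.
In either case $R>\nu(x-1)$.
\end{proof}

\begin{theorem}\label{beat}
The ratio $V(\cM)/V(\cR)$ is unbounded over bounded nondecreasing losses.
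\end{theorem}
\begin{proof}
For $b_1,\ldots,b_m\in(0,1/100]$, to be fixed below, and an integer $N\ge2$ let
$$
k_i:=N^i,\qquad q(k):=\sum_{i=1}^me^{b_ik_i}\,{\bf 1}(k>k_i).
$$
We show that, as $N\to\infty$, the risk $V(\cR)$ stays bounded while $V(\cM)\to\infty$.

\smallskip
{\it Memoryless rules.} Suppose some curves have bounded risk along a sequence $N\to\infty$. Then $\prob[R>k_i]=O(e^{-b_ik_i})$ for each $i$, and in particular $F(1)\ge b_mk_m-O(1)$.
Fix $i$ and $\delta\in(0,1/2)$, and write $k=k_i$, $b=b_i$. We claim that for large $N$
\begin{align*}
F(t)\le(1-\delta)bk&\quad\Longrightarrow\quad f(t)<(1+b)k+2,\\
F(t)\le bk/2&\quad\Longrightarrow\quad f(t)<(1-\sqrt b/2)k+2 .
\end{align*}
By Stirling's formula, for fixed $0\le w<1$,
$$
\prob[Z((1-w)k)\ge k]\ge\exp\left(-\frac{kw^2}{2(1-w)}-O(\log k)\right).
$$
If the first implication fails, Lemma \ref{mlow} and the case $w=0$ give $\prob[R>k]\ge e^{-(1-\delta)bk-o(k)}$.
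If the second fails, take $w=(\sqrt b+b)/2$, for which $w^2/(2(1-w))\le b/4$. This gives $\prob[R>k]\ge e^{-3bk/4-o(k)}$.
Both bounds contradict $\prob[R>k]=O(e^{-bk})$, and the claim follows.

Since $F'=f$ almost everywhere, the time that $F$ takes to climb from $\delta bk$ to $(1-\delta)bk$ is at least
$$
\Bigl(\frac12-\delta\Bigr)\,b\left(\frac1{1-\sqrt b/2}+\frac1{1+b}\right)-o(1).
$$
The expression in the last bracket is at least $2+\sqrt b/2-b\ge2+2\sqrt b/5$.
For large $N$ these $m$ ranges of $F$ are disjoint and lie below $F(1)$. Letting $N\to\infty$ and then $\delta\to0$ we obtain the necessary condition
\begin{equation}\label{MLtime}
\sum_{i=1}^mb_i\bigl(1+\sqrt{b_i}/5\bigr)\le1 .
\end{equation}

\smallskip
{\it A rank rule.} From now on $b$ is a small parameter and $d:=10^{-3}$. We use consecutive slots $(t_{i-1},t_i]$ of lengths $b_i/(1-\gamma_i)$, ending at $t_m=1$. They are of two types.
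\begin{itemize}
\item The late slots have $b_i=b$ and $\gamma_i=\sqrt b/10$. We take as many as fit in $[1-d,1]$, so their total length $d'$ lies in $[d-2b,d]$.
\item The early slots have $b_i=b^3$ and $\gamma_i=b$. We take as many as fit in $[2b,1-d']$, so $2b\le t_0\le3b$.
\end{itemize}
The left side of (\ref{MLtime}) is at least
$$
(1-b)(1-3b-d')+d'\bigl(1-\sqrt b/10\bigr)\bigl(1+\sqrt b/5\bigr)=1+d\sqrt b/10-O(b).
$$
Fix $b\le10^{-4}$ so small that this exceeds $1$. Then $V(\cM)\to\infty$.

Consider the rank rule directed by the curve equal to $(1-\gamma_i)k_i$ on the $i$th slot, and to $0$ before $t_0$. The event $R>k_i$ can occur in three ways.
\begin{enumerate}
\item No choice is made by time $t_i$. By (\ref{survive}) the probability is at most $e^{-b_ik_i}/t_0$.
\item The choice is made in slot $i$. By (\ref{few}) and Lemma \ref{doob} the probability is at most $e^{-b_ik_i}$. Indeed, for an early slot take $s=2b$, so that $\gamma_i^2s/2=b^3$. For a late slot take $s=1-d$, so that $\gamma_i^2s^2/(2(d+\gamma_i))\ge b$.
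\item The choice is made in an earlier slot. Then $B_{k_i}(t_0)<k_i/N$ by (\ref{few}). The probability is at most $\exp(-k_iD(1/N,t_0))$, and $D(1/N,t_0)\to-\log(1-t_0)\ge2b>b_i$.
\end{enumerate}
So $\me\,q(R)\le m(2+1/t_0)$ for large $N$.
\end{proof}

\subsection{Unit memory}

Rubin and Samuels \cite{RS} showed that the expected rank stays bounded when the observer can only compare each arrival with one stored item. Their strategies work in cycles, and we consider the following continuous-time form.

Fix times $0=a_0<a_1<\cdots$ increasing to $1$. At the start of each cycle $(a_{i-1},a_i]$ the memory is cleared, and thereafter it holds the best atom of the cycle.
An atom which beats the stored one is accepted if its arrival time belongs to a fixed Borel set $A$, where $A$ avoids some initial interval of each cycle.
Let $\cU$ be this class of rules. The cycles and the set $A$ do not adapt to past comparisons, and we make no claim about strategies in which they do.

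Write $u(t):=t-a_{i-1}$ for the age of the current cycle. The records within cycles arrive with intensity $\dd t/u(t)$, so the survival probability is $e^{-H(t)}$, where
$$
H(t):=\int_{A\cap[0,t]}\frac{\dd s}{u(s)} .
$$
A record of the cycle at time $t$ has an exponential score with rate $u(t)$.
Survival depends only on the arrival times and order of atoms within the separate cycles, and these are independent of the scores in each cycle.
Given the score $x$, the number of better atoms is thus Poisson with mean $(1-u(t))x$. Integrating over $x$,
\begin{equation}\label{geo}
\prob[R>k\mid\tau=t]=(1-u(t))^k,\qquad t<1 .
\end{equation}

\begin{theorem}\label{unit}
$V(\cU)<\infty$ if and only if
$$
\sum_{j=1}^\infty\sigma_j<\infty,\qquad\text{where}\quad \sigma_j:=\sup_{k\in\Nat}\frac{\log_+(e^{-j}q(k))}{k}.
$$
In particular, for $q(k)=\exp(k^\beta)$ the risk is finite if and only if $\beta<1/2$.
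\end{theorem}
\begin{proof}
Suppose the series converges. Choose $j_0$ and positive cycle lengths $\ell_i\ge2e^2\sigma_{j_0+i}$ with $\sum\ell_i=1$.
In the $i$th cycle let $A$ consist of the times with $u(t)\ge e^{-2}\ell_i$. Then $H$ grows by $2$ in each cycle, and a choice is made almost surely.
If the choice is made in cycle $i$ at age $u$, then $\sigma:=\sigma_{j_0+i}\le u/2$ and $q(k)\le e^{j_0+i+\sigma k}$.
Since $(1-u)e^\sigma\le e^{-u/2}\le1-u/3$, the geometric law (\ref{geo}) gives
$$
\me[e^{\sigma R}\mid\tau]=\frac{ue^\sigma}{1-(1-u)e^\sigma}\le5 .
$$
Hence $\me\,q(R)\le5\sum_{i\ge1}e^{-2(i-1)}e^{j_0+i}<\infty$.

Conversely, suppose a rule has risk $v<\infty$. For bounded $q$ the series has finitely many nonzero terms, so assume $q(\infty)=\infty$, which forces $H(1)=\infty$.
Let
$$
u_j:=\sup\{u(t): j-1<H(t)\le j\}.
$$
Over the time interval of length $(1-e^{-1})u(t)$ ending at $t$, the function $H$ grows by at most $1$.
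So the set $\{t:j-2<H(t)\le j\}$ has measure at least $(1-e^{-1})u_j$.
Each time lies in at most two such sets, and therefore $\sum u_j<\infty$.

For large $j$ we have $u_j\le1/2$. By (\ref{geo}), for all $k$,
$$
v\ge q(k)\,\prob[R>k]\ge q(k)\,e^{-j}(1-u_j)^k\ge q(k)\,e^{-j-2u_jk}.
$$
Thus $\sigma_{j+c}\le2u_j$ for any positive integer $c\ge\log v$.
Since $\sigma_j\le\sigma_{j+1}+1$, the initial terms are finite too, and the series converges.

For $q(k)=\exp(k^\beta)$ with $0<\beta<1$, the term $\sigma_j$ is of exact order $j^{1-1/\beta}$. This is summable precisely when $\beta<1/2$. For $\beta\ge1$ the terms do not tend to zero.
\end{proof}

\subsection{Summary of criteria}

The table gives the risk in the four classes for losses on the usual scale of growth.
\[
\begin{array}{lcccc}
\hline
\log q(k)\ \text{for large } k & \cU & \cR & \cM & \cF\\
\hline
k^\beta,\quad 0<\beta<1/2 & \text{finite}&\text{finite}&\text{finite}&\text{finite}\\[2pt]
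k^\beta,\quad 1/2\le\beta<1 & \infty&\text{finite}&\text{finite}&\text{finite}\\[2pt]
k/(\log k)^p,\quad p>1 & \infty&\text{finite}&\text{finite}&\text{finite}\\[2pt]
k/(\log k)^p,\quad p\le1 & \infty&\infty&\infty&\infty\\
\hline
\end{array}
\]

\end{document}
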